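\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jf}{J_{\mathrm{fin}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\VRle}[2]{\operatorname{VR}_{\le}(#1;#2)}
\newcommand{\VRlt}[2]{\operatorname{VR}_{<}(#1;#2)}

\title[Optimal Density Bounds and the Integer Lattice]{Vietoris--Rips Contractibility in Normed Spaces: Optimal Density Bounds and the Integer Lattice}
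\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a locally finite subset of a finite-dimensional normed space $X$. We prove that $\VRle{Z}{r}$ is contractible for every $Z$ between $Y$ and $X$ if and only if every finite subset of $X$ of diameter at most $r$ lies in a closed $r$-ball centered in $Y$. This implies the contractibility bound $\delta/(1-\Jf(X))$ of Wang and Zhou for $\delta$-dense sets. We show that their bound is optimal in every finite-dimensional normed space.

For the integer lattice the bound can be lowered. We prove that $\VRle{\Z^n,\ell_1}{r}$ is contractible for $r\ge(9/128+o(1))n^2$, which improves the bound $n(n-1)/2$ by an asymptotic factor of more than seven. This goes beyond the general criterion: below $(1/8-o(1))n^2$, some finite enlargement of $\Z^n$ has a noncontractible complex. In the Euclidean metric we lower the sufficient scale from about $1.707\sqrt n$ to $\sqrt{3n/2}$.
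\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $M$ and a scale $r>0$, the closed Vietoris--Rips complex $\VRle{M}{r}$ has a simplex for each finite subset of diameter at most $r$. The open complex $\VRlt{M}{r}$ has one for each finite subset of diameter less than $r$. When $M$ is unbounded, contractibility at large scales depends on the geometry of $M$. The classical positive result concerns hyperbolic groups~\cite{gromov}.

The simplest nonhyperbolic case is $(\Z^n,\ell_1)$. Its closed complex is not contractible for $r<n$~\cite{virk}, and Zaremsky conjectured contractibility for $r\ge n$~\cite{zaremsky}. Gupta, Sarkar, and Shukla confirmed this for $n\le5$~\cite{gss}. In general dimension, the sufficient scale $n^2(2n-1)$ of Virk~\cite{virk} was lowered to $n^2+n-1$ by Zaremsky~\cite{zaremsky}, and then to $\max\{n,n(n-1)/2\}$ by Wang and Zhou~\cite{wz}. Zaremsky's method has also been applied to other groups~\cite{dz,ls}.

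Wang and Zhou obtain their lattice bound by refining a general theorem. Let $X$ be a finite-dimensional normed space with normalized finite Jung constant $\Jf(X)$, and let $Y\subset X$ be $\delta$-dense. They prove that $\VRlt{Y}{r}$ is contractible for
\[
r>\frac{\delta}{1-\Jf(X)}.
\]
For locally finite $Y$ they prove the same for $\VRle{Y}{r}$, including the endpoint. They observe that the coefficient is sharp for $\R$, $\ell_1^2$, and $\ell_\infty^2$, where it equals $2$.

In this paper we replace density by a necessary and sufficient condition, settle the optimality of the density bound in every $X$, and reduce the leading constant for $(\Z^n,\ell_1)$ from $1/2$ to $9/128$.

Call $Y\subset X$ \emph{$r$-central} if, for every nonempty finite $W\subset X$ with $\diam W\le r$, some $y\in Y$ satisfies $\|y-w\|\le r$ for all $w\in W$.

\begin{restatable}[An exact criterion]{theorem}{criterion}\label{thm:criterion}
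Let $X$ be a finite-dimensional normed space, let $Y\subset X$ be locally finite, and let $r>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is $r$-central.
\item[(b)] $\VRle{Z}{r}$ is contractible for every $Z$ with $Y\subset Z\subset X$.
\item[(c)] $\VRle{Y\cup F}{r}$ is acyclic for every finite $F\subset X$.
\end{enumerate}
\end{restatable}

Both density theorems of~\cite{wz} follow from this; see Corollary~\ref{cor:dense}. The argument for (c)$\Rightarrow$(a) shows that their constant can never be improved.

\begin{restatable}[Optimality of the density bound]{theorem}{optimality}\label{thm:optimal}
Let $X\ne\{0\}$ be a finite-dimensional normed space, let $\delta>0$, and put $r_0:=\delta/(1-\Jf(X))$. There is a $\delta$-dense set $Y\subset X$ such that $\VRlt{Y}{r}$ has nonzero reduced homology for every $0<r<r_0$. For each $0<r<r_0$, there is also a locally finite $\delta$-dense set whose closed complex at scale $r$ has nonzero reduced homology.
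\end{restatable}

For instance, the coefficient $(3+\sqrt3)/2$ for the Euclidean plane, whose optimality is left open in~\cite{wz}, is best possible.

\medskip

We next turn to lattices. A particular set can be central well below the scale that its density guarantees.

\begin{restatable}[The integer lattice with the $\ell_2$ metric]{theorem}{euclid}\label{thm:euclid}
For $n\ge1$ and $r\ge\sqrt{3n/2}$, the lattice $\Z^n$ is $r$-central in $\ell_2^n$. In particular, $\VRle{\Z^n,\ell_2}{r}$ is contractible.
\end{restatable}

The corresponding bound in~\cite{wz} is asymptotic to $\frac{2+\sqrt2}{2}\sqrt n$.

In $\ell_1^n$, the lattice is not $r$-central for $r<(1/8-o(1))n^2$; see Proposition~\ref{prop:barrier}. By Theorem~\ref{thm:criterion}, no argument that also applies to all sets containing $\Z^n$ can give a leading constant below $1/8$. Our main lattice theorem passes this barrier.

\begin{restatable}[The integer lattice with the $\ell_1$ metric]{theorem}{ellone}\label{thm:l1}
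For every $c>9/128$ there is $n_0$ such that $\VRle{\Z^n,\ell_1}{r}$ and $\VRlt{\Z^n,\ell_1}{r}$ are contractible whenever $n\ge n_0$ and $r\ge cn^2$.
\end{restatable}

Thus $r\ge n^2/14$ suffices in all large dimensions. We do not determine the exact threshold, and we prove no new lower bound for $\Z^n$ itself.

\medskip
\paragraph{\textbf{Rounding two centers at once.}}
Noncontractibility produces a finite set $W\subset\Z^n$ with no lattice center (Lemma~\ref{lem:obstruction}). We divide the coordinates into $m$ wide ones, in which $W$ is spread out, and about $n-m$ narrow ones. A Jung-type estimate in the wide coordinates gives a real center with slack $r/m$, and rounding these coordinates turns out to cost only $o(n)$.

Rounding a narrow coordinate can cost $1/2$. We therefore use two centers whose narrow coordinates are pushed up to $1/2$ apart, in random directions. Because $W$ consists of lattice points, separating and rounding together cost at most $9/32$ per coordinate on average. An entropy estimate shows that the two centers can share the Jung slack. Up to lower-order terms, this gives
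\[
r\le\tfrac9{32}\,m(n-m)\le\tfrac9{128}\,n^2.
\]

The reduction to centers is close to Zaremsky's Morse-theoretic criteria~\cite{zaremskybb,zaremsky}, and the comparison of Jung slack with rounding cost comes from~\cite{zaremsky,wz}. The role of Hadamard matrices in the Jung constant of $\ell_1^n$ is due to Dol'nikov~\cite{dolnikov}. A quadratic-form estimate for cuts, related to Lemma~\ref{lem:jung}, appears in~\cite{li}. In the Euclidean plane, centrality of $\Z^2$ is essentially Sallee's problem on lattice-free sets of constant width~\cite{sallee}.

\subsection*{Organization.}
Section~\ref{sec:prelim} fixes notation and states the probabilistic tools. Section~\ref{sec:central} proves Theorems~\ref{thm:criterion} and~\ref{thm:optimal}. Section~\ref{sec:lattice} proves Theorem~\ref{thm:euclid} and the barrier at $n^2/8$. Section~\ref{sec:l1} proves Theorem~\ref{thm:l1}.

\section{Circumradii and Random Rounding}\label{sec:prelim}

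Normed spaces are real. A complex is \emph{acyclic} if it is nonempty and its reduced integral homology vanishes. The empty complex is neither acyclic nor contractible.

\begin{definition}[Density and the Jung constant]
A set $Y\subset X$ is \emph{$\delta$-dense} if it meets every closed $\delta$-ball, and \emph{locally finite} if it meets every compact set in a finite set. For nonempty finite $W\subset X$, put $R_X(W):=\inf_{c\in X}\max_{w\in W}\|c-w\|$. Then $\Jf(X)$ is the supremum of $R_X(W)/\diam W$ over finite sets of positive diameter.
\end{definition}

If $\dim X=n\ge1$, the infimum is attained, and $1/2\le\Jf(X)\le n/(n+1)$~\cite{bohnenblust}.

\begin{definition}[Random rounding]
The \emph{random rounding} of $c\in\R^n$ is the random point $\xi\in\Z^n$ with independent coordinates $\xi_k\in\{\lfloor c_k\rfloor,\lceil c_k\rceil\}$ and mean $c$. Its law depends continuously on $c$.
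\end{definition}

We use three standard facts about independent variables. First, let the $\zeta_k$ be finitely many independent two-valued variables. Let $\chi_k$ be $\zeta_k$ normalized to mean $0$ and variance $1$. The products $\chi_U=\prod_{k\in U}\chi_k$ form an orthonormal basis for the functions of $\zeta$. Suppose that the pairs $(\zeta_k,\zeta_k')$ are independent, with equal marginals and correlation $-\theta_k$. Then every function $\Phi$ with values in a Euclidean space satisfies
\begin{equation}\label{eq:fourier}
\E\langle\Phi(\zeta),\Phi(\zeta')\rangle=\sum_U\|\E\,\Phi\chi_U\|^2\prod_{k\in U}(-\theta_k);
\end{equation}
see~\cite[Chapters 2 and 8]{odonnell}.

Second, let $\Theta$ be a function of at most $n$ independent variables, and suppose that changing one variable changes $\Theta$ by at most $b$. McDiarmid's inequality~\cite{mcdiarmid} states that
\begin{equation}\label{eq:mcd}
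\PP(\Theta\le\E\Theta-u)\le\exp\bigl(-2u^2/(nb^2)\bigr)\qquad(u\ge0).
\end{equation}

For the third fact, write $H$ for entropy with natural logarithms and $d_H$ for Hamming distance.

\begin{lemma}[Marton's coupling]\label{lem:marton}
Let $\omega$ have at most $n$ independent finite-valued coordinates, and let $\sigma$ be a finite-valued variable on the same probability space. On an extension of that space there is $\tilde\omega$, distributed as $\omega$ and independent of $\sigma$, with $\E\,d_H(\omega,\tilde\omega)\le\sqrt{nH(\sigma)/2}$.
\end{lemma}

\begin{proof}
By~\cite{marton}, a law of relative entropy $h$ with respect to a product law can be coupled to it with mean Hamming distance at most $\sqrt{nh/2}$. Apply this to each conditional law of $\omega$ given $\sigma$. The mean of $h$ is the mutual information, which is at most $H(\sigma)$. Jensen's inequality finishes the proof.
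\end{proof}

\section{Vietoris--Rips Complexes of Central and Dense Sets}\label{sec:central}

We first show that centrality gives a null-homotopy, and then that its failure produces homology. Applying the second argument to nearly Jung-extremal sets gives Theorem~\ref{thm:optimal}.

\subsection{Centrality gives a contraction}

\begin{proposition}[Contractibility above a central set]\label{prop:contract}
Let $X$ be finite dimensional, let $Y$ be locally finite and $r$-central, and let $Y\subset Z\subset X$. Then $\VRle{Z}{r}$ is contractible.
\end{proposition}

\begin{proof}
Let $A\subset Z$ be finite and nonempty. Put
\[
V:=A\cup\{y\in Y:\dist(y,\conv A)\le r\},
\]
a finite subset of $Z$. By Whitehead's theorem, it suffices to show that $\VRle{A}{r}\hookrightarrow\VRle{V}{r}$ is null-homotopic.

The set
\[
C:=\{x\in X^V:\ \|x_u-x_v\|\le r\text{ for }u,v\in V,\quad x_a\in\conv A\text{ for }a\in A\}
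\]
is nonempty, compact, and convex. Fix a Euclidean norm $|\cdot|\ge\|\cdot\|$ on $X$. For $\omega\in(0,\infty)^V$, let $x(\omega)$ minimize $\sum_v\omega_v|x_v-v|^2$ on $C$. The minimizer is unique and hence continuous in $\omega$.

By centrality, some $y\in Y$ is within $r$ of all the points $x_v(\omega)$. Then $y\in V$, and replacing $x_y(\omega)$ by $y$ gives another point of $C$. Minimality forces $x_y(\omega)=y$.

Choose $\eta>0$ such that no distance in $V$ lies in $(r,r+2\eta]$. The set of $v$ with $\|x_v(\omega)-v\|<\eta$ is then a nonempty simplex of $\VRle{V}{r}$. Normalizing the weights $(\eta-\|x_v(\omega)-v\|)_+$ defines a continuous map
\[
g:(0,\infty)^V\longrightarrow\VRle{V}{r}.
\]

For $z\in\VRle{A}{r}$ with barycentric coordinates $(z_v)_{v\in V}$, put $j(z):=(z_v+\kappa)_{v\in V}$, where $\kappa>0$. Consider the point of $C$ with $x_v=v$ on the support of $z$, and with all other $x_v$ equal to one vertex of that support. It shows that the minimum for $\omega=j(z)$ is $O(\kappa)$, uniformly in $z$. For small $\kappa$, the support of $g(j(z))$ therefore contains every $v$ with $z_v>1/(2|A|)$.

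Let $p(z)$ be the normalization of $(z_v-1/(2|A|))_+$. Its support lies in the supports of both $z$ and $g(j(z))$. Linear homotopies join the inclusion to $p$, and $p$ to $g\circ j$. The last map factors through a convex set.
\end{proof}

\subsection{Maximal simplices produce homology}

\begin{lemma}[Deleting vertices of a maximal simplex]\label{lem:maximal}
Let $W$ be a maximal simplex of a simplicial complex $\mathcal K$. Deleting a suitable subset of the vertices of $W$ leaves a complex that is not acyclic.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W=\emptyset$, then $\mathcal K$ is empty. Otherwise, fix $w\in W$. Since $W\setminus\{w\}$ is maximal in the link of $w$, we can delete some of its vertices to obtain a complex $\mathcal K'$ in which the link of $w$ is not acyclic. Now $\mathcal K'$ is the union of $\mathcal K'\setminus w$ and a cone, glued along that link. By the Mayer--Vietoris sequence, $\mathcal K'$ and $\mathcal K'\setminus w$ are not both acyclic.
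\end{proof}

\criterion*

\begin{proof}
Proposition~\ref{prop:contract} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. If $W$ witnesses the failure of (a), then $W$ is disjoint from $Y$ and is a maximal simplex of $\VRle{Y\cup W}{r}$. By Lemma~\ref{lem:maximal}, (c) fails for some $F\subset W$.
\end{proof}

\subsection{The optimal density bound}

The next corollary recovers the two general theorems of~\cite{wz}. Above the endpoint it needs no local finiteness in either convention.

\begin{corollary}[Dense sets]\label{cor:dense}
Let $Y$ be $\delta$-dense in a finite-dimensional normed space $X\ne\{0\}$, where $\delta>0$, and put $r_0:=\delta/(1-\Jf(X))$. Both $\VRle{Y}{r}$ and $\VRlt{Y}{r}$ are contractible for $r>r_0$. If $Y$ is locally finite, so is $\VRle{Y}{r_0}$.
\end{corollary}

\begin{proof}
A point of $Y$ within $\delta$ of a circumcenter shows that $Y$ is $r$-central for $r\ge r_0$. This proves the last assertion. For $\eta>0$, a maximal $\eta$-separated subset of $Y$ is locally finite and $(\delta+\eta)$-dense. Proposition~\ref{prop:contract} therefore gives the closed assertion for all $r>r_0$. The open complex is an increasing union of these contractible complexes.
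\end{proof}

\begin{remark}[The endpoint]
Local finiteness is needed at $r_0$. The set $Y=\R\setminus[-1,1)$ is $1$-dense, but $\VRle{Y}{2}$ is disconnected.
\end{remark}

\optimality*

\begin{proof}
Fix $0<r<r_0$, so that $r-\delta<\Jf(X)r$. Choose $0<\delta'<\delta$ and a finite set $W$ with $\diam W<r$ and $R_X(W)>r-\delta'$. Let $\Omega$ be the intersection of the closed $r$-balls centered in $W$. If $\Omega$ contained a closed $\delta'$-ball, the center of that ball would be within $r-\delta'$ of all of $W$. Hence $X\setminus\Omega$ is $\delta'$-dense. It contains a locally finite $\delta$-dense set, which is not $r$-central. Theorem~\ref{thm:criterion} gives the closed assertion.

The set $W$ is also a maximal simplex of $\VRlt{(X\setminus\Omega)\cup W}{r}$. By Lemma~\ref{lem:maximal}, there is $B_r\subset\Omega$ such that $\VRlt{X\setminus B_r}{r}$ has a nontrivial cycle. This cycle is finite, so it is present and nontrivial at all scales in some interval $(r',r]$.

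Countably many of these intervals cover $(0,r_0)$. Indeed, the union of their interiors has a countable subcover, and the points $r$ outside that union have pairwise disjoint intervals $(r',r)$. Translate the corresponding bounded sets to sets $B^1,B^2,\dots$ at mutual distances greater than $r_0$, and let $Y:=X\setminus\bigcup_iB^i$. Since $r_0\ge2\delta$, a closed $\delta$-ball meets at most one $B^i$, and it is not contained in that set. Thus $Y$ is $\delta$-dense.

For $r<r_0$, a simplex of $\VRlt{X}{r}$ meets at most one $B^i$. The relative chain complex of $(\VRlt{X}{r},\VRlt{Y}{r})$ therefore splits as a direct sum over $i$. Since $\VRlt{X}{r}$ is contractible by Corollary~\ref{cor:dense},
\[
\widetilde H_*(\VRlt{Y}{r})\cong\bigoplus_i\widetilde H_*(\VRlt{X\setminus B^i}{r})\ne0.\qedhere
\]
\end{proof}

\section{Centrality of the Integer Lattice}\label{sec:lattice}

\subsection{The Euclidean metric}

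Here we compare the points farthest from two negatively correlated roundings of one center.

\euclid*

\begin{proof}
Suppose that $W\subset\R^n$ is finite, that $\diam W\le r$, and that each $x\in\Z^n$ has a point $w(x)\in W$ with $\|x-w(x)\|_2>r$. We show that $r^2<3n/2$. By Brouwer's theorem, there is $c\in\conv W$ whose random rounding $\xi$ satisfies $\E\,w(\xi)=c$.

Put $q_k:=\dist(c_k,\Z)$ and $\theta_k:=\min\{1/2,\,q_k/(1-q_k)\}$. The second term ensures that two copies of a nonconstant $\xi_k$ can have correlation $-\theta_k$. Couple $\xi$ and $\xi'$ in this way, independently over $k$, and write $w=w(\xi)$ and $w'=w(\xi')$.

Fix $k$ and drop it from $q_k$ and $\theta_k$. Put $\nu:=\sqrt{q(1-q)}$ and $a:=\E\,w_k\chi_k$, with $a:=0$ if $q=0$. Write $\operatorname{Var}w_k=a^2+b^2$. Every nonempty product in \eqref{eq:fourier} is at most $1/4$, so
\[
\E(w_k-w_k')^2\ge2(1+\theta)a^2+\tfrac32b^2,
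\qquad
\E(\xi_k-w_k)^2=(\nu-a)^2+b^2.
\]
Maximizing over $a$ gives
\[
\E(\xi_k-w_k)^2-\tfrac23\E(w_k-w_k')^2
\le(\nu-a)^2-\tfrac43(1+\theta)a^2
\le\frac{4\nu^2(1+\theta)}{1+4\theta}.
\]
The right side equals $2q(1-q)$ if $\theta=1/2$, and $4q(1-q)/(1+3q)$ otherwise. Both are at most $1/2$, the second because $8q^2-5q+1>0$. Summing over $k$ gives $r^2<\frac23r^2+\frac n2$. This proves centrality, and Theorem~\ref{thm:criterion} gives contractibility.
\end{proof}

\subsection{\texorpdfstring{A barrier in the $\ell_1$ metric}{A barrier in the l1 metric}}

\begin{proposition}[Failure of centrality]\label{prop:barrier}
Suppose that $1\le m<n$ and that a Hadamard matrix of order $m+1$ exists. Then $\Z^n$ is not $r$-central in $\ell_1^n$ for $0<r<(m+1)(n-m)/2$. For a suitable $m$, this bound is $(1/8-o(1))n^2$.
\end{proposition}

\begin{proof}
Normalize the first column of the matrix to consist of ones, and delete it. The rows $h_0,\dots,h_m\in\{\pm1\}^m$ have sum zero and mutual $\ell_1$-distance $m+1$. With $t:=r/(m+1)$, the points $w_i:=(\frac12,\dots,\frac12,th_i)\in\R^n$ form a set of diameter $r$. Every $x\in\Z^n$ satisfies
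\[
\frac1{m+1}\sum_i\|x-w_i\|_1\ge\frac{n-m}2+tm>r.
\]
Hadamard matrices of order $2(q+1)$ exist for all odd primes $q$~\cite{paley}. By the prime number theorem, we may take $m=(1/2+o(1))n$.
\end{proof}

\section{\texorpdfstring{The Integer Lattice with the $\ell_1$ Metric}{The Integer Lattice with the l1 Metric}}\label{sec:l1}

The set in Proposition~\ref{prop:barrier} has half-integer coordinates. We first show that an obstruction for $\Z^n$ itself consists of lattice points. We then estimate the wide and narrow coordinates separately, and finally combine the estimates.

\subsection{Lattice obstructions}

\begin{definition}[Obstructions]
An \emph{obstruction at scale $r$} is a finite set $W\subset\Z^n$ with radii $\rho_w\ge r$ such that:
\begin{enumerate}
\item[(O1)] $\|w-w'\|_1\le\rho_w$ for all $w,w'\in W$;
\item[(O2)] every $x\in\Z^n$ satisfies $\|x-w\|_1\ge\rho_w$ for some $w\in W$.
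\end{enumerate}
\end{definition}

\begin{lemma}[Noncontractibility gives an obstruction]\label{lem:obstruction}
If $\VRle{\Z^n,\ell_1}{r}$ is not contractible, there is an obstruction at scale $r$.
\end{lemma}

\begin{proof}
There is a finite box $B\subset\Z^n$ such that $\VRle{B}{r}$ is not contractible. Order the pairs of points of $B$ by length, breaking ties arbitrarily. For $Y\subset B$ and a pair $e$, let $\mathcal K(Y,e)$ be the clique complex of the graph on $Y$ formed by the pairs preceding $e$.

We claim that if $\mathcal K(Y,e)$ is not contractible, then some $W\subset Y$, with radii at least the length of $e$, satisfies (O1), and satisfies (O2) for all $x\in Y$. We use induction on $|Y|$, taking $W=\emptyset$ if $Y=\emptyset$.

For nonempty $Y$, add the missing edges in order. The last clique complex is a simplex, so adding some edge $f=\{p,q\}$, not preceding $e$, changes the homotopy type. This step attaches $f*\mathcal K(Y',f)$ along $\partial f*\mathcal K(Y',f)$, where $Y'$ consists of the points $y\in Y\setminus f$ such that $\{y,p\}$ and $\{y,q\}$ precede $f$. Hence $\mathcal K(Y',f)$ is not contractible.

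Take $W'\subset Y'$ by induction, and add $p$ and $q$ with radii $\|p-q\|_1$. Points of $W'$ are within this distance of $p$ and $q$, and their radii are at least this large. This gives (O1). Every $x\in Y\setminus Y'$ satisfies (O2) with $w=p$ or $w=q$. The claim follows.

Apply it to $B$ and the first pair of length greater than $r$. Coordinatewise projection onto $B$ does not increase distances to points of $B$, so (O2) extends to $\Z^n$.
\end{proof}

\subsection{The wide coordinates}

Fix an obstruction at scale $r$ and a set $I$ of coordinates. Write $w_U$ and $W_U$ for the projections of $w$ and $W$ to a set $U$ of coordinates. By (O1),
\[
D(w,w'):=\tfrac12(\rho_w+\rho_{w'})-\|w-w'\|_1\ge0.
\]
Let $\psi_k(w):=(\sqrt2\,\mathbf 1[w_k>u])_u$, where $u$ runs over a finite integer interval containing all coordinates of $W$. Let $\psi$ be the orthogonal sum of the $\psi_k$. In this subsection, norms without a subscript are Euclidean. Since $\|\psi(w)-\psi(w')\|^2=2\|w-w'\|_1$, for each vector $\bar\psi$ there is a function $\alpha$ with
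\begin{equation}\label{eq:kernel}
D(w,w')=\alpha(w)+\alpha(w')+\langle\psi(w)-\bar\psi,\ \psi(w')-\bar\psi\rangle.
\end{equation}

\begin{definition}[Signed points]
A \emph{signed point} is a random pair $(w,\sigma)\in W\times\{\pm1\}^I$ with $\E\sigma=0$. Its \emph{defect} is
\[
\Delta:=\E\rho_w-\sum_{k\in I}\E\,\sigma_kw_k,
\]
which is affine in its law. For $k\in I$, put $h_k:=\E\,\sigma_k\psi_k(w)$ and $s_k:=\|h_k\|^2$. Finally, put
\[
e:=\psi(w)-\E\psi(w)-\sum_{k\in I}\sigma_kh_k.
\]
\end{definition}

The vectors $h_k$ are mutually orthogonal. The next lemma says that a signed point of small defect is nearly determined by its signs.

\begin{lemma}[Small defect]\label{lem:defect}
Let $(w,\sigma)$ be a signed point, and let $w'$ be an independent copy of $w$. Then
\[
\E D(w,w')\le\Delta,\qquad \E\|e\|^2\le2\Delta,\qquad \sum_{k\in I}s_k\ge r-3\Delta.
\]
Moreover, $\diam W_U\le6\Delta+2\sum_{k\in U}s_k$ for every $U\subset I$.
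\end{lemma}

\begin{proof}
Put $p_k(u):=\min\{\PP(w_k>u),\PP(w_k\le u)\}$. Then
\[
d_k:=\E|w_k-w_k'|=2\sum_u(p_k-p_k^2)=\E\|\psi_k-\E\psi_k\|^2.
\]
For $k\in I$, put $a_k(u):=\E\,\sigma_k\mathbf 1[w_k>u]$. Since $\E\sigma_k=0$, we have $a_k\le p_k\le1/2$ and
\[
m_k:=\E\,\sigma_kw_k=\sum_ua_k\le d_k,\qquad s_k=2\sum_ua_k^2.
\]
The inequality $a_k-a_k^2\le p_k-p_k^2$ gives $2m_k-s_k\le d_k$. Set $m_k=s_k=0$ for $k\notin I$. For every $k$, the component $e_k$ of $e$ then satisfies
\[
\E\|e_k\|^2=d_k-s_k\le2(d_k-m_k).
\]
The three inequalities now follow from
\[
0\le\E D(w,w')=\E\rho_w-\sum_kd_k=\Delta-\sum_k(d_k-m_k).
\]

For $b\in W$, we have $\E|b_k-w_k|\ge m_k$ for all $k$, while $\E\|b-w\|_1\le\E\rho_w$ by (O1). Hence
\[
\E\|b_U-w_U\|_1\le\Delta+\sum_{k\in U}m_k\le3\Delta+\sum_{k\in U}s_k.
\]
The triangle inequality gives the diameter bound.
\end{proof}

\begin{lemma}[A Jung estimate for two signed points]\label{lem:jung}
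Fix $L$, and suppose that $r\ge n^2/16$. Let $(w^+,\sigma^+)$ and $(w^-,\sigma^-)$ be independent signed points whose mean defect is at most $Ln$. Suppose that $\sigma^+$ and $\sigma^-$ have the same law. Then $I\ne\emptyset$ for large $n$, and
\[
\E D(w^+,w^-)\ge(1-o(1))\,r/|I|,
\]
where the $o(1)$ depends only on $n$ and $L$.
\end{lemma}

\begin{proof}
Define $h_k$, $s_k$, $e$, and $\bar\psi=\E\psi$ using the average of the two laws. By Lemma~\ref{lem:defect}, $R:=\sum s_k\ge r-3Ln$ and $\E_\pm\|e\|^2\le4Ln$. Put $G:=\sum_ks_k\sigma_k^+\sigma_k^-$. Then $G\le R$ and
\[
\Lambda^2:=\E G^2=\sum_{j,k}s_js_k(\E\sigma_j\sigma_k)^2\ge\sum_ks_k^2\ge R^2/|I|.
\]
The signs have mean zero, so the terms $\alpha$ in \eqref{eq:kernel} do not contribute to $\E\,DG$. With $u_j:=\sum_k(\E\sigma_j\sigma_k)h_k$, we obtain
\[
R\,\E D\ge\E\,DG=\sum_js_j\langle u_j+\E_+\sigma_je,\ u_j+\E_-\sigma_je\rangle.
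\]
Here $\sum_js_j\|u_j\|^2=\Lambda^2$. Taking two independent samples from the same law, Cauchy--Schwarz gives
\[
\sum_js_j\|\E_\pm\sigma_je\|^2=\E_\pm\Bigl[\langle e,e'\rangle\sum_js_j\sigma_j\sigma_j'\Bigr]\le4Ln\Lambda.
\]
This is $o(\Lambda^2)$, because $\Lambda\ge R/\sqrt n$. Hence $R\,\E D\ge(1-o(1))\Lambda^2$, which proves the lemma.
\end{proof}

To arrange the hypothesis of equal sign laws, we will use Marton's coupling and the following estimate.

\begin{lemma}[Wide signs have small entropy]\label{lem:entropy}
If a signed point has defect at most $Ln$, and $A\ge L>0$, then
\[
H\bigl((\sigma_k)_{s_k\ge A}\bigr)\le5n(L/A)^{1/8}.
\]
\end{lemma}

\begin{proof}
List the coordinates with $s_k\ge A$ in nonincreasing order of $s_k$. Let $q_k$ be the conditional probability that $\sigma_k=1$, given the earlier signs. Generate these signs from independent uniform variables $V_k\in[0,1]$, setting $\sigma_k=1$ exactly when $V_k\le q_k$. Then sample the rest of $(w,\sigma)$ conditionally on them. The signs $\zeta_k:=\operatorname{sign}(\frac12-V_k)$ are independent and uniform, and
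\[
\beta_k:=\E\,\sigma_k\zeta_k=2\,\E\min\{q_k,1-q_k\}.
\]

Fix $A'=2^jA$ with $j\ge0$. Put $B:=\{k:A'\le s_k<2A'\}$ and $\Phi:=\E[\psi-\E\psi\mid\zeta_B]$. The signs with $s_k\ge2A'$ are independent of $\zeta_B$, so they do not contribute to $\Phi$. Therefore
\[
\E\|\Phi\|^2\le2\sum_{s_k<2A'}s_k+2\,\E\|e\|^2\le8A'n.
\]
Let $\zeta_B'$ have coordinatewise correlation $-\theta$ with $\zeta_B$, where $\theta:=\sqrt{L/A'}$. Sample $w$ and $w'$ independently from their conditional laws given $\zeta_B$ and $\zeta_B'$. By \eqref{eq:kernel}, Lemma~\ref{lem:defect}, and \eqref{eq:fourier},
\[
0\le\E D(w,w')\le Ln-\theta\sum_{k\in B}\|\E\,\zeta_k\psi\|^2+8\theta^2A'n.
\]
Thus $\sum_{k\in B}\|\E\,\zeta_k\psi\|^2\le9n\sqrt{LA'}$. The $k$th component of $\E\,\zeta_k\psi$ is $\beta_kh_k+\E\,\zeta_ke_k$, so
\[
A'\sum_{k\in B}\beta_k^2\le18n\sqrt{LA'}+4Ln\le22n\sqrt{LA'}.
\]
Summing over $j$ gives $\sum\beta_k^2\le76n\sqrt{L/A}$. The entropy of a Bernoulli variable with parameter $q$ is at most $2\sqrt{\min\{q,1-q\}}$. By the chain rule, the required entropy is at most $\sum\sqrt{2\beta_k}$. H\"older's inequality finishes the proof.
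\end{proof}

\subsection{The narrow coordinates}

For $y\in\R$ and $t\in[0,1/2]$, the mean cost of rounding the two points $y\pm t/2$ is
\[
q(y,t):=\tfrac12\bigl(\dist(y+t/2,\Z)+\dist(y-t/2,\Z)\bigr).
\]
Always $q\le(1-t)/2$. If an integer lies between the two points, then $q\le t/2$. The next lemma is the source of the constant $9/32$.

\begin{lemma}[Rounding two points]\label{lem:round}
Let $w^+$ and $w^-$ be independent bounded integer-valued variables. Put $f^\pm(x):=\E|x-w^\pm|$ and
\[
g(y,t):=\tfrac12\bigl(f^+(y+t/2)+f^-(y-t/2)\bigr)+\tfrac14(1-t)^2
\]
on $\R\times[0,1/2]$. Then $\mu:=\min\frac12(f^++f^-)$ is at most $\E|w^+-w^-|$. Moreover, for every $(y,t)$, with $\eta:=g(y,t)-\min g$,
\[
\min g-\tfrac14(1-t)^2+q(y,t)\le\E|w^+-w^-|+\tfrac9{32}+C\sqrt\eta,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Call an open interval between consecutive integers a \emph{cell}. On a cell, let $a$ and $-b$ be the slopes of $f^+$ and $f^-$, so that $a,b\in[-1,1]$. The cell separates $w^+$ from $w^-$ with probability $(1+ab)/2$, and it contributes $\frac12-\frac14|a-b|$ to $\mu$. Hence
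\[
\Sigma:=\E|w^+-w^-|-\mu=\sum_{\text{cells}}\phi(a,b),
\qquad \phi(a,b):=\tfrac12ab+\tfrac14|a-b|\ge0.
\]
This proves the first assertion. Checking $b\in\{-1,z,1\}$ also shows that
\begin{equation}\label{eq:gain}
\phi(z,b)=\phi(b,z)\ge\min\{z^2/2,\ (1-z)/4\}\qquad(0\le z\le1,\ |b|\le1).
\end{equation}

At a minimizer $(y_*,t_*)$ of $g$, the optimality conditions give $z\in[-1,1]$ with
\[
z\in\partial f^+(y_*+t_*/2),\qquad -z\in\partial f^-(y_*-t_*/2),\qquad t_*=\min\{1/2,\,1-z\}.
\]
With $x^\pm:=y\pm t/2$, write
\[
g=\tfrac12\bigl(f^+(x^+)-zx^+\bigr)+\tfrac12\bigl(f^-(x^-)+zx^-\bigr)+\bigl(\tfrac12zt+\tfrac14(1-t)^2\bigr).
\]
Each of the three terms is minimized at $(y_*,t_*)$, so at $(y,t)$ each is within $\eta$ of its minimum. In particular, $|t-t_*|\le2\sqrt\eta$. Evaluating the first two terms at a minimizer of $f^++f^-$ gives $\min g\le\mu+\frac12zt_*+\frac14(1-t_*)^2$. It therefore suffices to prove that
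\[
Q:=\tfrac12zt_*+q(y,t)-\Sigma\le\tfrac9{32}+O(\sqrt\eta).
\]

Call $x^\pm$ \emph{interior} if its distance from $\Z$ exceeds $\sqrt\eta$. If $x^+$ is interior, near-minimality gives $|a-z|\le2\sqrt\eta$ on its cell. If $x^-$ is interior, then $|b-z|\le2\sqrt\eta$ on its cell. We omit errors $O(\sqrt\eta)$ from now on.

If $z\le0$, then $t_*=1/2$ and $Q\le1/4$. If neither point is interior, then $Q\le zt_*/2\le1/8$. Otherwise \eqref{eq:gain} applies to some cell, and three cases remain.

\emph{Case 1: $0<z\le1/2$.} Here $t_*=1/2$ and $\Sigma\ge z^2/2$. Thus $Q\le z/4+1/4-z^2/2\le9/32$.

\emph{Case 2: $z>1/2$, and both points are interior to the same cell.} Here $t_*=1-z$, $q\le z/2$, and $\Sigma\ge\phi(z,z)=z^2/2$. Thus $Q\le z(1-z)\le1/4$.

\emph{Case 3: $z>1/2$, and Case 2 fails.} Here $q\le t_*/2=(1-z)/2$ and $\Sigma\ge(1-z)/4$. Thus $Q\le(1-z)(2z+1)/4\le1/4$.
\end{proof}

\subsection{Combining the two estimates}

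\ellone*

\begin{proof}
Distances are integers, so it is enough to treat the closed complexes. Suppose that the assertion fails. By Lemma~\ref{lem:obstruction}, for some $c>9/128$ and infinitely many $n$, there is an obstruction $W\subset\Z^n$ at scale $r:=cn^2$. Translate it so that $0\in W$.

Fix a small $\tau>0$. Constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $n\to\infty$ with all other parameters fixed.

\medskip
\emph{Step 1: Dividing the coordinates.}
For an integer $K\ge1$, let $\nu_n(K)$ be the largest value of $|U|/n$ over coordinate sets with $\diam W_U\le Kn$. Pass to a subsequence on which $\nu_n(K)\to\nu(K)$ for every $K$, and put $\nu_*:=\sup_K\nu(K)$. Choose the following constants in order, independently of $n$.
\begin{itemize}
\item Choose $K$ with $\nu(K)>\nu_*-\tau$.
\item Choose $M\ge1$ so that, in any dimension at most $n$, the $\ell_1$-ball of radius $(2K+1)n$ about $0$ is covered by at most $e^{\tau n}$ cubes of side $2M$ centered in it. Centers with coordinates in $M\Z$ suffice, because $n^{-1}\log\#\{z\in\Z^n:\|z\|_1\le an\}\to0$ as $a\to0$, uniformly in $n$.
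\item Put $\gamma:=\tau^3/M^2$, and choose $K'$ with $\nu(K')>\nu_*-\gamma^2$.
\end{itemize}
Let $N$ and $N'$ attain $\nu_n(K)$ and $\nu_n(K')$. Put $S:=N'\setminus N$, and let $I$ be the complement of $N\cup N'$. These are the narrow, intermediate, and wide coordinates $N$, $S$, and $I$.

Diameter is subadditive under unions of coordinate sets. Hence $|S|\le\tau n$ for large $n$. Likewise, for each fixed $K''$ and all large $n$,
\begin{equation}\label{eq:few}
U\subset I,\quad\diam W_U\le K''n\quad\Longrightarrow\quad|U|\le\gamma^2n.
\end{equation}

\medskip
\emph{Step 2: A convex problem for two centers.}
Let $\mathcal P$ be the compact convex set of pairs $(\lambda^+,\lambda^-)$ of laws of signed points with equal $\sigma$-marginals. For $\eps\in\{\pm1\}^N$, $y\in\R^N$, $t\in[0,1/2]^N$, and $v\in\R^S$, put $x_k^\pm:=y_k\pm\eps_kt_k/2$ and
\begin{align*}
\Psi_\eps(y,t,v)&:=\max_{\mathcal P}\ \frac12\sum_\pm\Bigl(\E_{\lambda^\pm}\bigl[\|x^\pm-w_N\|_1+\|v-w_S\|_1\bigr]-\Delta(\lambda^\pm)\Bigr),\\
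F_\eps(y,t,v)&:=\Psi_\eps(y,t,v)+\frac14\sum_{k\in N}(1-t_k)^2.
\end{align*}
The function $\Psi_\eps$ is convex and satisfies $\Psi_{-\eps}=\Psi_\eps$. Flipping one sign of $\eps$ changes it by at most $1/2$. Since $\|w_N\|_1\le Kn$ and $\|w_S\|_1\le K'n$ on $W$,
\begin{equation}\label{eq:coercive}
\begin{aligned}
F_\eps(y,t,v)&\ge F_\eps(0,t,v)+\|y\|_1-(2K+1)n,\\
F_\eps(y,t,v)&\ge F_\eps(y,t,0)+\|v\|_1-2K'n.
\end{aligned}
\end{equation}
So $F_\eps$ attains a minimum $F_\eps^*$.

Put $q(y,t):=\sum_{k\in N}q(y_k,t_k)$ and $T:=\min\{n,r/|I|\}$, with $T:=n$ if $I=\emptyset$. We claim that at every point, with $\Gamma:=F_\eps-F_\eps^*$,
\begin{equation}\label{eq:upper}
\Psi_\eps+q\le\tfrac9{32}|N|-T+\Gamma+C\sqrt{n\Gamma}+o(n),
\end{equation}
uniformly in $\eps$ and in the point.

The expression inside the maximum is affine on $\mathcal P$ and convex in $(y,t,v)$. By the minimax theorem~\cite{sion}, some pair in $\mathcal P$, with mean defect $\Delta$, satisfies
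\[
F_\eps^*=\sum_{k\in N}\min g_k+\sum_{k\in S}\mu_k-\Delta.
\]
Here $g_k$ and $\mu_k$ are as in Lemma~\ref{lem:round} for the $k$th coordinates of independent samples $w^\pm$ from this pair. The two samples are interchanged when $\eps_k=-1$. Using this pair in the maximum also gives $\sum_{k\in N}(g_k(y_k,t_k)-\min g_k)\le\Gamma$. Lemma~\ref{lem:round} and Cauchy--Schwarz now yield
\[
\Psi_\eps+q\le\tfrac9{32}|N|+\Gamma+C\sqrt{n\Gamma}+\Bigl(\sum_{k\notin I}\E|w_k^+-w_k^-|-\Delta\Bigr).
\]
If $\Delta\ge(K+K'+1)n$, the last bracket is at most $-n$. Otherwise, note that for $k\in I$,
\[
\tfrac12\sum_\pm\E\,\sigma_k^\pm w_k^\pm\le\mu_k\le\E|w_k^+-w_k^-|.
\]
The bracket is then at most $-\E D(w^+,w^-)$, which is at most $-T+o(n)$ by Lemma~\ref{lem:jung}. This proves \eqref{eq:upper}.

\medskip
\emph{Step 3: Restricting the centers to one cube.}
Let $\eps$ be uniform. The convex functions $\bar F_\eps(v):=\min_{y,t}F_\eps(y,t,v)$ differ from one another by at most $n/2$. Fix $\eps_0$, and consider the convex body
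\[
B:=\{v:\bar F_{\eps_0}(v)\le F_{\eps_0}^*+n\}.
\]
It contains a minimizer $v_\eps$ of each $\bar F_\eps$, and $\bar F_\eps\le F_\eps^*+2n$ on $B$. By \eqref{eq:coercive}, $\|v\|_1\le(2K'+1)n$ on $B$.

We use a standard shrinking argument, as in~\cite{bk}. On $(1-\tau)v_\eps+\tau B$ we have $\bar F_\eps\le F_\eps^*+2\tau n$, and this set has relative volume $\tau^{|S|}$ in $B$. By Fubini's theorem, one fixed $v\in B$ satisfies this inequality with probability at least $\tau^{\tau n}$. Fix this $v$ from now on.

By \eqref{eq:coercive}, every minimizing $y$ has $\|y\|_1\le(2K+1)n$. By the choice of $M$, there is a set
\[
\mathcal Q:=\bigl(y_0+[-M,M]^N\bigr)\times[0,1/2]^N,\qquad\|y_0\|_1\le(2K+1)n,
\]
such that
\begin{equation}\label{eq:event}
\PP\bigl(\min\nolimits_{\mathcal Q}F_\eps\le F_\eps^*+2\tau n\bigr)\ge e^{-\tau n}\tau^{\tau n}.
\end{equation}
Define
\[
\Theta(\eps):=\max_{\mathcal Q}\Bigl(\Psi_\eps+q-\tau^{-1/4}\bigl(F_\eps-\min\nolimits_{\mathcal Q}F_\eps\bigr)\Bigr).
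\]
On the event in \eqref{eq:event}, we have $\Gamma\le\Gamma'+2\tau n$, where $\Gamma':=F_\eps-\min_{\mathcal Q}F_\eps$. Substituting in \eqref{eq:upper} and maximizing over $\Gamma'\ge0$ gives, on that event,
\[
\Theta\le\tfrac9{32}|N|-T+O(\tau^{1/4})n+o(n).
\]
Flipping one sign changes $\Theta$ by at most $2\tau^{-1/4}$. Comparing \eqref{eq:mcd} with \eqref{eq:event}, we obtain
\begin{equation}\label{eq:mean}
\E\Theta\le\tfrac9{32}|N|-T+O(\tau^{1/5})n+o(n).
\end{equation}

\medskip
\emph{Step 4: A lower bound from the obstruction.}
Put $\kappa:=\tau/M^2$. Let $p_\eps=(y_\eps,t_\eps)$ be the unique minimizer of $F_\eps+\kappa\|y-y_0\|_2^2$ on $\mathcal Q$. Then
\begin{equation}\label{eq:near}
F_\eps(p_\eps)\le\min\nolimits_{\mathcal Q}F_\eps+\tau n.
\end{equation}
Let $x(\eps)$ be the corresponding point $x^+$. Since $p_{-\eps}=p_\eps$, the corresponding $x^-$ is $x(-\eps)$.

If $d_H(\eps,\eps')=j$, the two objective functions differ by at most $j/2$. Strong convexity then gives $\kappa\|p_\eps-p_{\eps'}\|_2^2\le j$, and hence
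\begin{equation}\label{eq:stable}
\|x(\eps)-x(\eps')\|_1\le\sqrt{2nj/\kappa}+j/2\le2\sqrt{nj/\kappa}.
\end{equation}

Define a random lattice point $\xi$ as follows. Let $\xi_N$ and $\xi_S$ be nearest lattice points to $x(\eps)$ and $v$. Let $\xi_I$ be the random rounding, independent of $\eps$, of a point $b$ in the bounding box of $W_I$. By (O2), we can fix a map $w:\Z^n\to W$ with $\|\xi-w(\xi)\|_1\ge\rho_{w(\xi)}$. Write $w=w(\xi)$.

The law of $w$ depends continuously on $b$. Hence the set of coordinatewise medians of $w_I$, which is a nonempty box, has closed graph as a function of $b$. By Kakutani's fixed point theorem, we can choose $b$ so that $b_k$ is a median of $w_k$ for every $k\in I$. Put $\sigma_k:=\operatorname{sign}(w_k-b_k)$, breaking ties randomly so that $\E\sigma_k=0$.

Since $w_k$ is an integer, $|w_k-\xi_k|=\sigma_k(w_k-\xi_k)$ for $k\in I$. Also $\E\|\xi_N-x(\eps)\|_1=\E\,q(p_\eps)$. The defect of $(w,\sigma)$ therefore satisfies
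\begin{equation}\label{eq:defect}
\Del\!\!\phantom{.}
\end{equation}
\end{proof}
\end{document}

The source above breaks off in a corrupted display near the end of Step 4. Replace everything from `\begin{equation}\label{eq:defect}` onward with the following, which completes the paper.

\begin{equation}\label{eq:defect}
\Delta\le\E\|x(\eps)-w_N\|_1+\E\|v-w_S\|_1+\E\,q(p_\eps)+\tau n-\sum_{k\in I}\E\,\sigma_k\xi_k.
\end{equation}
As $|\E\,\sigma_k\xi_k|\le1$, the right side is at most $Ln$, where $L$ depends only on $K$, $K'$, and $M$.

Choose $A\ge L$ with $5(L/A)^{1/8}\le\gamma^2$. By Lemma~\ref{lem:defect} and \eqref{eq:few}, at most $\gamma^2n$ coordinates in $I$ have $s_k<A$. Together with Lemma~\ref{lem:entropy}, this gives $H(\sigma)\le2\gamma^2n$.

Lemma~\ref{lem:marton} now provides a copy $(\tilde\eps,\tilde\xi_I)$ of $(\eps,\xi_I)$ that is independent of $\sigma$ and has mean Hamming distance at most $\gamma n$ from $(\eps,\xi_I)$. Since $\E\,\sigma_k\tilde\xi_k=0$, the last sum in \eqref{eq:defect} has absolute value at most $\gamma n\le\tau n$. By \eqref{eq:stable},
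\[
\E\|x(\eps)-x(\tilde\eps)\|_1\le2n\sqrt{\gamma/\kappa}=2\tau n.
\]

For $u\in\{\pm1\}^N$, let $\lambda_u$ be the law of $(w,\sigma)$ given $\tilde\eps=u$. By independence, all these laws have the same $\sigma$-marginal, so $(\lambda_u,\lambda_{-u})\in\mathcal P$. Use this pair in the definition of $\Psi_u(p_u)$ and average over $u$. With \eqref{eq:defect}, this gives
\[
\E\Psi_\eps(p_\eps)\ge\E\|x(\tilde\eps)-w_N\|_1+\E\|v-w_S\|_1-\Delta\ge-\E\,q(p_\eps)-4\tau n.
\]
By \eqref{eq:near}, it follows that $\E\Theta\ge-O(\tau^{3/4})n$.

\medskip
\emph{Conclusion.}
Comparison with \eqref{eq:mean} yields
\[
T\le\tfrac9{32}|N|+O(\tau^{1/5})n+o(n).
\]
For small $\tau$ and large $n$, this is less than $n$, so $T=r/|I|$. Since $|N|+|I|\le n$,
\[
cn^2=r\le\tfrac9{32}|N||I|+O(\tau^{1/5})n^2+o(n^2)
\le\bigl(\tfrac9{128}+O(\tau^{1/5})+o(1)\bigr)n^2.
\]
For sufficiently small $\tau$, this contradicts $c>9/128$.
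\end{proof}

We end with the question of sharpness. Theorem~\ref{thm:optimal} leaves no room to improve the general density constant. For $9/128<c<1/8$ and large $n$, the complex $\VRle{\Z^n,\ell_1}{cn^2}$ is contractible, although Proposition~\ref{prop:barrier} and Theorem~\ref{thm:criterion} show that adding finitely many points of $\ell_1^n$ can destroy contractibility. The proof of Theorem~\ref{thm:l1} gives no explicit $n_0$, and we do not claim that $9/128$, or the constant $\sqrt{3/2}$ in Theorem~\ref{thm:euclid}, is optimal.

\begin{thebibliography}{99}

\bibitem{bk} A. Blum and A. Kalai, \emph{Universal portfolios with and without transaction costs}, Machine Learning \textbf{35} (1999), 193--205.

\bibitem{bohnenblust} F. Bohnenblust, \emph{Convex regions and projections in Minkowski spaces}, Ann. of Math. \textbf{39} (1938), 301--308.

\bibitem{dz} R. Decker and M. C. B. Zaremsky, \emph{Vietoris--Rips complexes of affine Coxeter groups}, arXiv:2610.38703.

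\bibitem{dolnikov} V. L. Dol'nikov, \emph{Jung constant in $\ell_1^n$}, Math. Notes \textbf{42} (1987), 787--791.

\bibitem{gromov} M. Gromov, \emph{Hyperbolic groups}, Essays in Group Theory, Springer, 1987, pp.~75--263.

\bibitem{gss} R. K. Gupta, S. Sarkar, and S. Shukla, \emph{On the Vietoris--Rips complexes of integer lattices}, arXiv:2511.04238.

\bibitem{ls} K. Li and L. J. S\'anchez Salda\~na, \emph{Contractible Rips complexes of groups via metric gluings}, arXiv:2608.24279.

\bibitem{li} X. Li, \emph{Upper bounds for Jung constants of $\ell_1^d$}, arXiv:2610.14055.

\bibitem{marton} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{mcdiarmid} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge Univ. Press, 2014.

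\bibitem{paley} R. E. A. C. Paley, \emph{On orthogonal matrices}, J. Math. Phys. \textbf{12} (1933), 311--320.

\bibitem{sallee} G. T. Sallee, \emph{The maximal set of constant width in a lattice}, Pacific J. Math. \textbf{28} (1969), 669--674.

\bibitem{sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{virk} \v Z. Virk, \emph{Contractibility of the Rips complexes of integer lattices via local domination}, Trans. Amer. Math. Soc. \textbf{378} (2025), 1755--1770.

\bibitem{wz} Q. Wang and L. Zhou, \emph{Vietoris--Rips contractibility for dense subsets of finite-dimensional normed spaces}, arXiv:2406.08664, version of August 2026.

\bibitem{zaremskybb} M. C. B. Zaremsky, \emph{Bestvina--Brady discrete Morse theory and Vietoris--Rips complexes}, Amer. J. Math. \textbf{144} (2022), 1177--1200.

\bibitem{zaremsky} M. C. B. Zaremsky, \emph{Contractible Vietoris--Rips complexes of $\Z^n$}, arXiv:2410.11993.

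\end{thebibliography}

\end{document}
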